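\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Dir}{\mathbb D}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\NN}{\mathcal N}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spf}{\mathsf{sf}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Universal eigenvalue bounds and Weyl's law for Dirac operators on planar domains with local boundary conditions}
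\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

We study Dirac operators with self-adjoint elliptic local boundary conditions on a planar domain with any number of holes. Prokhorova \cite{P0} computed, up to a constant factor, the spectral flow of such operators along paths with gauge equivalent ends. Katsnelson and Nazaikinskii \cite{KN} determined the factor. Gorokhovsky and Lesch \cite{GL}, Prokhorova \cite{P1,P2} and Ivanov \cite{Iv} then developed the result into an index theory.

That theory gives the shift of the spectrum along a loop, and the answer does not depend on the shape of the domain. Here we ask how many eigenvalues there are, and how many can cross zero along a path which is not a loop. We show that both numbers have bounds which again do not depend on the shape.

For the Dirichlet Laplacian, estimates of this kind are classical. The number of eigenvalues below $\lambda^2$ is at most a constant times $\lambda^2\Area$, and Weyl's law holds on every open set of finite area \cite{Ro,LY}. Their proofs start by extending functions by zero. This does not work for a Dirac operator, since spinors in its domain do not vanish on the boundary. Moreover, the constant in the elliptic estimate depends on the curvature of the boundary, and it blows up when the domain approaches one with a re-entrant corner.

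The shape-independent bounds known to us concern either the first eigenvalue or simply connected domains. For the infinite mass condition of Berry and Mondragon \cite{BM} on a simply connected domain, one has $\lambda_1^2\Area\geq2\pi$ \cite{Ra,BFSV}. This is a version of B\"ar's inequality on the sphere \cite{Ba}. Ammari and Qiu \cite{AQ} recently proved the sharp Faber--Krahn inequality for simply connected domains; see also \cite{Du}. For this boundary condition the higher eigenvalues of a simply connected domain can be estimated by passing to the double. The double is a sphere, so Cwikel's estimate \cite{Cw} applies (for optimal constants on the sphere see \cite{Ma}). The double of a domain with holes has positive genus, and on such surfaces the area does not control the Dirac spectrum.

Our first result, Theorem~\ref{thm:simple}, is the inequality $\lambda_k^2\Area\geq\pi k/4$ for the infinite mass condition. It holds for every $k$ and for any number of holes.

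The main result, Theorem~\ref{thm:main}, is a bound of Cwikel--Lieb--Rozenblum type. It allows any metric, any matrix potential $Q$ and any elliptic local boundary condition $B$. The number of eigenvalues in $[-\lambda,\lambda]$ is at most
\[
\mathrm{const}\cdot\Bigl(\lambda^2\Area+\int|Q|^2+E(B)\Bigr),
\]
where the constant depends only on the rank and on the ellipticity constant of $B$. In the scalar case, $E(B)$ is four times the capacity between the parts of the boundary where $B>0$ and where $B<0$. So it vanishes exactly when the formula of \cite{P0} gives zero for all gauge transformations. As a consequence we bound the spectral flow along every path of potentials.

Theorem~\ref{thm:Weyl} is Weyl's law with a remainder estimate which is uniform over all planar domains. It passes to the limit on any domain of finite area, however irregular.

Two limitations should be stated. Our bounds have the right order in $\lambda$, but we do not obtain the best constants. The method is also strictly two-dimensional.

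In place of the elliptic estimate we use a Hardy inequality with an absolute constant (Proposition~\ref{prop:Hardy}). To prove it we apply the Cauchy formula to the \emph{square} of a spinor component. This controls all Fourier modes except one. The remaining mode is controlled by the fact that a square has even winding number, together with Tolsa's theorem on analytic capacity \cite{To}. Passing between a holomorphic spinor and its square is an old device, used for example by Carleman \cite{Ca} and by Smirnov \cite{Sm}. Counting eigenvalues through the density of an orthonormal family is in the spirit of \cite{Li,LY}.

\part{Eigenvalue bounds for Dirac operators}

\section{Dirac operators: the infinite mass condition}

Throughout, $X\subset\CC$ is a compact connected domain with smooth boundary, and $|X|$ is its Euclidean area. We write $z=x^1+ix^2$, $2\db=\p_1+i\p_2$ and $2\p=\p_1-i\p_2$. The outward unit normal $n$ is regarded as a complex number. Integrals are taken with respect to Euclidean area or length, and $\norm{\cdot}$ is the norm in $L^2(X)$. The letter $C$ denotes absolute constants, which may change from line to line.

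On functions $u=(u^+,u^-)$ with $u^\pm\colon X\to\CC^N$ we consider the operator
\[
\Dir u=-i\,(2\p u^-,\;2\db u^+).
\]
Its self-adjoint elliptic local boundary conditions are
\begin{equation}\label{eq:bc}
i\,n\,u^+=Bu^-\quad\text{on }\p X,
\end{equation}
where $B$ is a smooth function on $\p X$ whose values are invertible Hermitian $N\times N$ matrices. Let $Q$ be a smooth Hermitian $2N\times2N$ matrix function on $X$. On the $H^1$ functions satisfying \eqref{eq:bc}, the operator $\Dir+Q$ is self-adjoint, its spectrum is discrete, and its eigenfunctions are smooth \cite[Lemma~1]{P0}. Eigenvalues are always counted with multiplicity.

The infinite mass condition is the case $N=1$, $B=1$.

\begin{thm}\label{thm:simple}
Let $\lambda_1\leq\lambda_2\leq\dots$ be the positive eigenvalues of $\Dir$ with the infinite mass condition. Then
\[
\lambda_k^2\,|X|\geq\frac{\pi k}{4}\qquad\text{for all }k\geq1.
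\]
\end{thm}

The analogue of P\'olya's inequality would have $4\pi k$ on the right. For the Dirichlet Laplacian on simply connected domains, that inequality was recently proved by Tang and Wang \cite{TW}. Here it is false, because a disk has $\lambda_1^2|X|\approx2.06\,\pi$ \cite{BM}.

\section{Arbitrary metrics, potentials and boundary conditions}

Every compact connected Riemannian surface of genus zero with nonempty boundary is isometric to some $X$ with a metric $w^2|dz|^2$, where $w$ is smooth and positive. We use the spin structure induced from the plane. After multiplying spinors by $w^{1/2}$, the Dirac operator of this metric with the potential $w^{-1}Q$ becomes
\[
D=w^{-1}(\Dir+Q)\quad\text{in } L^2(X,\,w\,dx^1dx^2;\,\CC^{2N}).
\]
The area of the surface is $\norm w^2$. The $L^2$ norm of the potential in this metric is $\norm Q$, where $|Q|$ means the pointwise operator norm. Let $\NN(\lambda)$ be the number of eigenvalues of $(D,B)$ in $[-\lambda,\lambda]$.

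We attach two numbers to the boundary condition. The first is its ellipticity constant
\[
\beta=\max\{\,|b|+|b|^{-1}\colon b\text{ is an eigenvalue of }B(z),\ z\in\p X\,\}\geq2 .
\]
For the second, let $T$ be the harmonic extension to $X$ of the matrix function $B|B|^{-1}$, and put
\[
E(B)=\int_X\tr\bigl((\p_1T)^2+(\p_2T)^2\bigr).
\]
This number is conformally invariant. It vanishes if $B$ is everywhere positive definite or everywhere negative definite.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for all $X$, $N$, $w$, $Q$, $B$ and all $\lambda\geq0$,
\[
\NN(\lambda)\leq CN\beta^2\bigl(\lambda^2\norm w^2+\norm Q^2+E(B)\bigr).
\]
\end{thm}

In particular, for definite $B$ the bound does not involve the number of holes, the length of the boundary, or any curvature.

\begin{cor}\label{cor:sf}
For every continuous path of potentials $Q_t$, $0\leq t\leq 1$, the spectral flow satisfies
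\[
|\spf(\Dir+Q_t,B)|\leq CN\beta^2\bigl(\norm{Q_0}^2+\norm{Q_1}^2+E(B)\bigr).
\]
\end{cor}

\section{Weyl's law}

In this section $w=1$ and $Q=0$. Let $\NN_+(\lambda)$ be the number of eigenvalues of $(\Dir,B)$ in $[0,\lambda]$. For a domain $X$ of finite area put
\[
R_X(\lambda)=\lambda\int_X\min\Bigl(\lambda,\frac1{d(z)}\Bigr),
\]
where $d(z)$ is the distance from $z$ to the boundary.

\begin{thm}\label{thm:Weyl}
For all $X$, $N$, $B$ and all $\lambda>0$,
\[
\Bigl|\,\NN_+(\lambda)-\frac{N\lambda^2|X|}{4\pi}\Bigr|\leq CN\beta^2\bigl(R_X(\lambda)+E(B)\bigr).
\]
\end{thm}

We have $R_X(\lambda)=\lambda\int_0^\lambda|\{d<1/t\}|\,dt$, so $R_X(\lambda)=o(\lambda^2)$ whenever the area is finite. Taking $Q_t=-t\lambda$, we see that the quadratic growth in Corollary~\ref{cor:sf} is attained.

\begin{cor}\label{cor:rough}
Let $\Omega\subset\CC$ be any connected open set of finite area. Let $X_1\subset X_2\subset\dots$ be smooth compact domains in $\Omega$ whose interiors exhaust it, each carrying the infinite mass condition. Along a subsequence, the eigenvalues and suitably chosen eigenfunctions of $X_i$ converge to those of a self-adjoint realization of $\Dir$ in $L^2(\Omega;\CC^2)$ with discrete spectrum. This realization satisfies
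\[
\Bigl|\,\NN_+(\lambda)-\frac{\lambda^2|\Omega|}{4\pi}\Bigr|\leq CR_\Omega(\lambda)=o(\lambda^2).
\]
If $|\{d<\varepsilon\}|=O(\varepsilon^{2-s})$ with $1<s<2$, the remainder is $O(\lambda^s)$.
\end{cor}

\section{The case of one hole and the case of one handle}

The term $E(B)$ cannot be omitted from Theorem~\ref{thm:main}. Take $N=1$, $Q=0$, $X=\{1\leq|z|\leq e^\varepsilon\}$ and $w=1/|z|$. Let $B=1$ on the outer circle and $B=-1$ on the inner one. For each $k\in\Z+\frac12$, the function given in polar coordinates by
\[
u=r^{-1/2}\bigl(e^{i(k-1/2)\theta},\; i\,e^{i(k+1/2)\theta}\bigr)
\]
satisfies \eqref{eq:bc} and $Du=ku$. Hence $\NN(\lambda)\geq2\lambda-1$, although the area $2\pi\varepsilon$ is arbitrarily small. These are the levels which carry the spectral flow in the annulus of \cite{P0}. Here $E(B)=8\pi/\varepsilon$, so Theorem~\ref{thm:main} has the right order at $\lambda=1/\varepsilon$.

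Genus zero is also needed. Take the flat torus $\R^2/(2\ell\Z\times\varepsilon\Z)$ with periodic spinors, remove a small disk, and put $B=1$. Consider spinors which depend only on $x^1$ and are supported in an interval of length $\ell$ away from the hole. Using them as test functions for $\Dir^2$, we get $\NN(\lambda)\geq2\lfloor\lambda\ell/\pi\rfloor$. The area is again arbitrarily small.

\part{Proofs}

\section{The Cauchy formula for a square}

For a Lipschitz function $a\colon X\to\CC^k$ put
\[
J(a)=\int_{\p X}|a|^2+2\int_X|a|\,|2\db a| .
\]
For a bounded measurable function $b\colon X\to\CC^k$ put
\[
H(b)=\sup\Bigl\{\int_X\frac{|\bra{b(z),e}|^2}{|z-\zeta|}\colon\ \zeta\in\CC,\ e\in\CC^k,\ |e|=1\Bigr\}.
\]
Hermitian products are linear in the first argument.

\begin{lem}\label{lem:square}
$\displaystyle\int_X|\bra{a,b}|^2\leq\frac1{2\pi}H(b)J(a)$.
\end{lem}

\begin{proof}
Fix an interior point $z$. The Cauchy--Pompeiu formula for the function $\zeta\mapsto\bra{a(\zeta),b(z)}^2$, evaluated at $z$, gives
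\[
2\pi|\bra{a(z),b(z)}|^2\leq
\int_{\zeta\in\p X}\frac{|\bra{a(\zeta),b(z)}|^2}{|z-\zeta|}
+2\int_{\zeta\in X}\frac{|\bra{a(\zeta),b(z)}|\,|\bra{2\db a(\zeta),b(z)}|}{|z-\zeta|}.
\]
Integrate in $z$ with $\zeta$ fixed. The first integrand gives at most $H(b)|a(\zeta)|^2$. By the Cauchy--Schwarz inequality, the second gives at most $H(b)|a(\zeta)|\,|2\db a(\zeta)|$.
\end{proof}

\section{Proof of Theorem \ref{thm:simple}}

\textbf{1.} Let $u_1,\dots,u_k$ be orthonormal eigenfunctions for $\lambda_1,\dots,\lambda_k$, and let $\lambda>\lambda_k$. Put
\[
A_{jl}=\int_X2\db u_j^+\,\overline{2\db u_l^+},\qquad
P_{jl}=\int_{\p X}u_j^+\overline{u_l^+},\qquad
G_{jl}=\int_Xu_j^+\overline{u_l^+}.
\]
The eigenvalue equations are $2\db u_j^+=i\lambda_ju_j^-$ and $2\p u_j^-=i\lambda_ju_j^+$. Orthonormality gives $A_{jl}=\lambda_j\lambda_l(\delta_{jl}-G_{jl})$. Integration by parts and \eqref{eq:bc} give $A_{jl}+\lambda_jP_{jl}=\lambda_j^2G_{jl}$. Therefore
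\[
(A+\lambda P-\lambda^2G)_{jl}=-(\lambda-\lambda_j)(\lambda-\lambda_l)G_{jl}-\lambda_j(\lambda-\lambda_j)\delta_{jl}.
\]
This matrix is negative definite. In particular, the functions $u_j^+$ are linearly independent. Furthermore, every vector function $a$ with components in their span satisfies
\begin{equation}\label{eq:J}
J(a)\leq\int_{\p X}|a|^2+\lambda^{-1}\norm{2\db a}^2+\lambda\norm a^2\leq2\lambda\norm a^2 .
\end{equation}

\noindent\textbf{2.} We choose a basis of this span by a variant of Lewis's argument \cite{Le}. Let $a_0=(u_1^+,\dots,u_k^+)$ and $L>0$. Consider the positive semidefinite matrices $M$ with
\[
\int_X\log(1+\bra{Ma_0,a_0})\leq L .
\]
By linear independence and Fatou's lemma, they form a compact set. Let $M$ maximize the determinant on this set, and put $a=M^{1/2}a_0$. Then $M$ is invertible and the constraint holds with equality, so $\norm a^2\geq L$.

Put $b=(1+|a|^2)^{-1/2}a$. The Lagrange multiplier rule says that $\int_Xbb^*=tI$ for some $t>0$. Taking the trace gives $t\leq|X|/k$.

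\medskip\noindent\textbf{3.} For a unit vector $e$, the function $|\bra{b,e}|^2$ is at most $1$ and has integral $t$. Comparing it with the indicator function of a disk of area $t$ centred at $\zeta$, we get $H(b)\leq2\sqrt{\pi t}$. Since $|\bra{a,b}|^2\geq|a|^2-1$, Lemma~\ref{lem:square} and \eqref{eq:J} give
\[
\norm a^2-|X|\leq2\lambda\sqrt{\frac{|X|}{\pi k}}\;\norm a^2 .
\]
Divide by $\norm a^2$, let $L\to\infty$, and then let $\lambda\to\lambda_k$. \qed

\section{A Hardy inequality with an absolute constant}

\begin{prop}\label{prop:Hardy}
For every $X$, every Lipschitz function $a\colon X\to\CC$ and every $\zeta\in\CC$,
\[
\int_X\frac{|a(z)|^2}{|z-\zeta|}\leq C\,J(a).
\]
\end{prop}

The proof uses the following consequence of Tolsa's theorem.

\begin{lem}\label{lem:measure}
Every compact connected set $K\subset\CC$ with $\diam K\geq1$ carries a probability measure $\sigma$ such that $\bigl|\int(z-\xi)^{-1}d\sigma(z)\bigr|\leq C$ for almost every $\xi\in\CC$.
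\end{lem}

\begin{proof}
Let $\gamma_+(K)$ be the supremum of the masses of positive measures on $K$ whose Cauchy transforms have norm at most $1$ in $L^\infty(\CC)$. By \cite[Theorem~1.1]{To}, the analytic capacity satisfies $\gamma(K)\leq C\gamma_+(K)$ for every compact $K$. For connected $K$ we have $\gamma(K)\geq\frac14\diam K$ by Koebe's theorem \cite[Chapter~I]{Ga}. It remains to normalize a nearly extremal measure.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Hardy}]
\textbf{1.} We may assume that $\zeta=0$. Let $\eta(t)=\min(1,(t-1)_+)$ and $\chi_\varepsilon=\eta(d/\varepsilon)\,\eta(|z|/\varepsilon)$. Then
\[
\limsup_{\varepsilon\to0}\int_X|2\db(\chi_\varepsilon^2a^2)|\leq J(a).
\]
Indeed, the derivative of the first cutoff produces the boundary term of $J$, and the derivative of the second contributes $O(\varepsilon)$. So it is enough to prove
\begin{equation}\label{eq:Hardy}
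\int_\CC\frac{|a|^2}{|z|}\leq C\int_\CC|\nu|,\qquad \nu=\db(a^2),
\end{equation}
for Lipschitz functions $a$ with compact support in $\CC\setminus\{0\}$.

Put $F(z)=za(z)^2$, and let $M(r)$ be the mean value of $F$ on the circle $|z|=r$. The Cauchy formula $a(z)^2=\frac1\pi\int\nu(\xi)/(z-\xi)$ gives $M(r)=\frac1\pi\int_{|\xi|<r}\nu$. Hence, for all $z$ and $r$,
\begin{equation}\label{eq:FM}
F(z)-M(r)=\frac1\pi\int_{|\xi|<r}\frac{\xi\,\nu(\xi)}{z-\xi}+\frac1\pi\int_{|\xi|>r}\frac{z\,\nu(\xi)}{z-\xi}.
\end{equation}
The integral of $\min(|z|,|\xi|)\,|z-\xi|^{-1}|z|^{-2}$ over $z\in\CC$ is finite, and by scaling it does not depend on $\xi\neq0$. Taking $r=|z|$ in \eqref{eq:FM}, we obtain
\begin{equation}\label{eq:osc}
\int_\CC\frac{|F(z)-M(|z|)|}{|z|^2}\leq C\int_\CC|\nu| .
\end{equation}
We will show that
\begin{equation}\label{eq:mean}
|M(r)|\leq C\int_\CC\min\Bigl(\frac{|\xi|}r,\frac r{|\xi|}\Bigr)|\nu(\xi)| .
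\end{equation}
Integrating \eqref{eq:mean} against $2\pi\,dr/r$ and adding \eqref{eq:osc} then gives \eqref{eq:Hardy}. By scaling it suffices to treat $r=1$, and we may assume that $c=M(1)\neq0$.

\medskip\noindent\textbf{2.} We claim that the compact set
\[
Z=\{z\colon 1\leq|z|\leq2,\ \re(\bar cF(z))\leq0\}
\]
has a connected component $K$ which meets both circles $|z|=1$ and $|z|=2$.

Suppose it does not. Then $Z$ is a disjoint union of compact sets $Z_1$ and $Z_2$, where $Z_1$ misses the outer circle and $Z_2$ misses the inner one. Choose a smooth function equal to $1$ on $Z_1\cup\{|z|\leq1\}$ and to $0$ on $Z_2\cup\{|z|\geq2\}$. The preimage of a regular value in $(0,1)$ is a finite union of Jordan curves in $\{1<|z|<2\}\setminus Z$. It separates $0$ from $\infty$, so one of these curves winds once around $0$.

On that curve $\re(\bar cF)>0$. Hence $a$ has no zeros there, and $F$ has winding number zero. But the winding number of $F=za^2$ is odd. This contradiction proves the claim.

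\medskip\noindent\textbf{3.} Let $\sigma$ be the measure on $K$ given by Lemma~\ref{lem:measure}. On $K$ we have $\re(\bar c(c-F))\geq|c|^2$, so
\[
|c|\leq\Bigl|\int(F-c)\,d\sigma\Bigr| .
\]
Insert \eqref{eq:FM} with $r=1$. Since $\nu$ is bounded and has compact support, we may change the order of integration. This gives $\int(F-c)\,d\sigma=\frac1\pi\int\kappa\nu$, where
\[
\kappa(\xi)=\xi\int\frac{d\sigma(z)}{z-\xi}\quad(|\xi|<1),\qquad
\kappa(\xi)=\int\frac{z\,d\sigma(z)}{z-\xi}=1+\xi\int\frac{d\sigma(z)}{z-\xi}\quad(|\xi|>1).
\]
By Lemma~\ref{lem:measure}, we have $|\kappa|\leq C|\xi|$ almost everywhere on $|\xi|<1$, and $|\kappa|\leq C$ almost everywhere on $1<|\xi|\leq4$. For $|\xi|\geq4$ we have $|\kappa|\leq4/|\xi|$, because $|z|\leq2$ on $K$. This proves \eqref{eq:mean}.
\end{proof}

\begin{rem}
Inequality \eqref{eq:Hardy} fails if $a^2$ is replaced by an arbitrary function. A counterexample is $1/z$, cut off to a long annulus. So Step~2 cannot be avoided.
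\end{rem}

\section{The density of a family of spinors}

For a continuous function $W>0$ on $X$ and a Lipschitz spinor $u$ put
\[
q_W(u)=\int_{\p X}|u|^2+\int_X\Bigl(W|u|^2+\frac{|\Dir u|^2}W\Bigr).
\]
This is a positive definite Hermitian form. No boundary condition is imposed in this section.

\begin{prop}\label{prop:density}
Let $u_1,\dots,u_k$ be Lipschitz spinors such that $q_W(\sum_je_ju_j)\leq s$ for all unit vectors $e\in\CC^k$. Then $\rho=\sum_j|u_j|^2$ satisfies
\[
\norm\rho^2\leq CNs\sum_jq_W(u_j).
\]
\end{prop}

\begin{proof}
Put $f_j=(u_j^+,\overline{u_j^-})$. Then $|f_j|=|u_j|$ and $|2\db f_j|=|\Dir u_j|$. For $1\leq l\leq2N$, let $a_l\colon X\to\CC^k$ consist of the $l$-th components of $f_1,\dots,f_k$. The inequality $2xy\leq Wx^2+y^2/W$ gives
\[
\sum_lJ(a_l)\leq\sum_jq_W(u_j).
\]

Let $e$ be a unit vector. The scalar function $\bra{a_l,e}$ is either a component of $(\sum_j\bar e_ju_j)^+$ or the conjugate of a component of $(\sum_je_ju_j)^-$. In both cases the same inequality gives $J(\bra{a_l,e})\leq s$. Hence $H(a_l)\leq Cs$ by Proposition~\ref{prop:Hardy}.

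Lemma~\ref{lem:square} with $a=b=a_l$ now gives $\int_X|a_l|^4\leq CsJ(a_l)$. Finally, $\rho=\sum_l|a_l|^2$, so $\rho^2\leq2N\sum_l|a_l|^4$.
\end{proof}

\begin{lem}\label{lem:count}
Let $V\geq0$ belong to $L^2(X)$. Suppose that $q_W(u)\leq\int_XV|u|^2$ on a $k$-dimensional space of Lipschitz spinors. Then $k\leq CN\norm V^2$.
\end{lem}

\begin{proof}
Choose a basis which is orthonormal for $q_W$, and let $\rho$ be its density. Proposition~\ref{prop:density} with $s=1$ gives
$k\leq\int_XV\rho\leq\norm V\sqrt{CNk}$.
\end{proof}

\section{Boundary conditions}

Let $\tau=|\db T|$ be the pointwise operator norm of $\db T$. Since $T$ is Hermitian, $4\norm\tau^2\leq E(B)$. By the maximum principle, $|T|\leq1$ on $X$.

\begin{lem}\label{lem:bc}
If a Lipschitz spinor $u$ satisfies \eqref{eq:bc}, then
\[
q_W(u)\leq\beta\int_X\Bigl((W+\tau)|u|^2+\frac{|\Dir u|^2}W\Bigr).
\]
\end{lem}

\begin{proof}
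On the boundary, $in\,Tu^+=|B|u^-$. By Green's formula,
\begin{align*}
\int_{\p X}\bra{|B|u^-,u^-}
&=i\int_X\Bigl(\bra{T\,2\db u^+,u^-}+\bra{Tu^+,2\p u^-}+\bra{(2\db T)u^+,u^-}\Bigr)\\
&\leq\int_X\bigl(|u|\,|\Dir u|+\tau|u|^2\bigr).
\end{align*}
On the boundary we also have $|u|^2=\bra{(1+B^2)u^-,u^-}\leq\beta\bra{|B|u^-,u^-}$. The lemma follows from $2|u||\Dir u|\leq W|u|^2+|\Dir u|^2/W$ and $1+\beta/2\leq\beta$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:sf}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It is enough to consider $\lambda>0$. Let $u$ lie in the spectral subspace of $(D,B)$ for $[-\lambda,\lambda]$. Then $\int w|Du|^2\leq\lambda^2\int w|u|^2$.

Put $W=\lambda w+|Q|$. Since $\Dir u=wDu-Qu$, the Cauchy--Schwarz inequality gives
\[
|\Dir u|^2\leq W\bigl(\lambda^{-1}w|Du|^2+|Q|\,|u|^2\bigr).
\]
Hence $\int|\Dir u|^2/W\leq\int W|u|^2$. By Lemma~\ref{lem:bc}, $q_W(u)\leq\beta\int(2W+\tau)|u|^2$. Now apply Lemma~\ref{lem:count} with $V=\beta(2W+\tau)$.
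\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sf}]
The space of potentials is convex. By homotopy invariance and additivity, the spectral flow therefore equals $S(Q_1)-S(Q_0)$, where $S(Q)$ is the spectral flow of $\Dir+tQ$, $0\leq t\leq1$.

Let $w>|Q|$ be a smooth scalar function. The spectral flow along an increasing path is nonnegative, so $S(-w)\leq S(Q)\leq S(w)$. Along the paths $\Dir\pm tw$ all eigenvalues are strictly monotone. Thus
\[
|S(Q)|\leq\sum_{-1\leq t\leq1}\dim\Ker(\Dir+tw).
\]
The right side is $\NN(1)$ for the operator $w^{-1}\Dir$. Apply Theorem~\ref{thm:main} and let $w\to|Q|$ uniformly.
\end{proof}

\section{Proofs of Theorem \ref{thm:Weyl} and Corollary \ref{cor:rough}}

Let $(u_j)$ be an orthonormal eigenbasis of $(\Dir,B)$, with eigenvalues $\mu_j$. For an interval $I$ put $e_I(z)=\sum_{\mu_j\in I}|u_j(z)|^2$. Away from the boundary we use the standard wave equation argument (compare \cite{Sa}).

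\begin{lem}\label{lem:local}
Let $I=[0,\lambda]$ or $I=[-\lambda,0]$. If $d(z)\geq1/\lambda$, then
\[
\Bigl|e_I(z)-\frac{N\lambda^2}{4\pi}\Bigr|\leq\frac{CN\lambda}{d(z)}.
\]
\end{lem}

\begin{proof}
Write $d=d(z)$. Fix a Schwartz function $\varphi\geq0$ on $\R$ with integral $1$ and with Fourier transform supported in $[-\frac12,\frac12]$. The function $h=\varphi*(1+|t|)^{-4}$ lies between two positive multiples of $(1+|t|)^{-4}$. Put $\varphi_d(t)=d\,\varphi(td)$. For a suitable $C$, the functions
\[
f_\pm(t)=(1_I*\varphi_d)(t)\pm C\bigl(h(td)+h((t-\lambda)d)+h((t+\lambda)d)\bigr)
\]
satisfy $f_-\leq1_I\leq f_+$. Their Fourier transforms are supported in $[-d/2,d/2]$.

Let $\Dir_0$ be the Dirac operator on the whole plane. Let $v$ be a smooth spinor supported within distance $d/4$ of $z$. By finite propagation speed, $e^{it\Dir_0}v$ is supported in the interior of $X$ for $|t|\leq d/2$. For these $t$ it therefore equals $e^{it\Dir}v$. Hence
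\[
\bra{f_-(\Dir_0)v,v}_{L^2}\leq\sum_{\mu_j\in I}|\bra{v,u_j}_{L^2}|^2\leq\bra{f_+(\Dir_0)v,v}_{L^2}.
\]
Let $v$ tend to $\delta_z$ times a basis vector of $\CC^{2N}$, and sum over the basis. We find that $e_I(z)$ lies between the two numbers $\frac N{2\pi}\int_\R f_\pm(t)|t|\,dt$. Both differ from $N\lambda^2/4\pi$ by at most $CN(\lambda/d+1/d^2)$.
\end{proof}

Near the boundary we use Proposition~\ref{prop:density}.

\begin{lem}\label{lem:layer}
Let $Y=\{z\in X\colon d(z)<2/\lambda\}$ and $m=\int_Ye_{[-\lambda,\lambda]}$. Then
\[
m\leq CN\beta^2\bigl(\lambda^2|Y|+E(B)\bigr).
\]
\end{lem}

\begin{proof}
Take $W=\lambda$ and write $\Lambda=N\beta^2$. On the spectral subspace for $[-\lambda,\lambda]$, diagonalize the form $\int\tau|u|^2$ in an $L^2$-orthonormal basis. Let $v_1,\dots,v_k$ be the basis vectors on which the form is at most $\lambda$. Let $k'$ be the number of the remaining ones.

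On the span of the remaining vectors, Lemma~\ref{lem:bc} gives
\[
q_W(u)\leq\beta\Bigl(2\lambda\norm u^2+\int\tau|u|^2\Bigr)\leq3\beta\int\tau|u|^2 .
\]
So $k'\leq C\Lambda\norm\tau^2$ by Lemma~\ref{lem:count}.

Let $\chi=\min(1,(2-\lambda d)_+)$ and $\rho=\sum_j|\chi v_j|^2$. Multiplication by $\chi$ preserves \eqref{eq:bc}, and $|\Dir(\chi u)|\leq1_Y(|\Dir u|+\lambda|u|)$ almost everywhere. For a unit vector $u$ in the span of the $v_j$, Lemma~\ref{lem:bc} therefore gives $q_W(\chi u)\leq6\beta\lambda$.

The pointwise sums of $|u|^2$ and of $|\Dir u|^2$ over an orthonormal basis of the spectral subspace do not depend on the basis. They equal $e_{[-\lambda,\lambda]}$ and at most $\lambda^2e_{[-\lambda,\lambda]}$, respectively. Using Lemma~\ref{lem:bc} again, we get
\[
\sum_jq_W(\chi v_j)\leq\beta\bigl(5\lambda m+\norm\tau\norm\rho\bigr).
\]
Proposition~\ref{prop:density} now gives $\norm\rho^2\leq C\Lambda\lambda(\lambda m+\norm\tau\norm\rho)$, and so
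\[
\norm\rho\leq C\lambda\bigl(\sqrt{\Lambda m}+\Lambda\norm\tau\bigr).
\]

The integral of $e_{[-\lambda,\lambda]}$ over $\{d<1/\lambda\}$ is at most $k'+\int_Y\rho\leq k'+|Y|^{1/2}\norm\rho$. By Lemma~\ref{lem:local}, its integral over the rest of $Y$ is at most $CN\lambda^2|Y|$. Therefore
\[
m\leq C\Lambda\bigl(\lambda^2|Y|+\norm\tau^2\bigr)+C\sqrt{\Lambda\lambda^2|Y|\,m},
\]
which implies the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Weyl}]
The difference to be estimated is $\int_X(e_{[0,\lambda]}-N\lambda^2/4\pi)$. Use Lemma~\ref{lem:local} on $X\setminus Y$. On $Y$ use Lemma~\ref{lem:layer} and the inequality $\lambda^2|Y|\leq2R_X(\lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rough}]
By dominated convergence, $|X_i|\to|\Omega|$ and $R_{X_i}(\lambda)\to R_\Omega(\lambda)$. Order the eigenvalues $\mu_j^i$ of $X_i$ by modulus, and extend the orthonormal eigenfunctions $u_j^i$ by zero. Theorem~\ref{thm:Weyl} shows that $\mu_j^i$ is bounded in $i$ for each $j$. Theorem~\ref{thm:main} shows that $(\mu_j^i)^2|\Omega|\geq j/C$.

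By interior elliptic estimates and a diagonal argument, there is a subsequence along which, for every $j$, we have $\mu_j^i\to\mu_j$ and $u_j^i\to u_j$ locally uniformly in $\Omega$. Apply Proposition~\ref{prop:density} with $k=1$ and Lemma~\ref{lem:bc} with $W=1$. They show that $u_j^i$ is bounded in $L^4$ for each $j$. Since $|\Omega|<\infty$, the convergence also holds in $L^2(\Omega)$. Hence the $u_j$ are orthonormal.

For $v\in C_c^\infty(\Omega;\CC^2)$ and large $i$ we have
\[
\sum_{j>k}|\bra{v,u_j^i}_{L^2}|^2\leq C|\Omega|\,k^{-1}\norm{\Dir v}^2 .
\]
Letting $i\to\infty$ and then $k\to\infty$ shows that the $u_j$ form a basis. Also $\bra{\Dir v,u_j}_{L^2}=\mu_j\bra{v,u_j}_{L^2}$. So the self-adjoint operator with eigenpairs $(\mu_j,u_j)$ extends $\Dir$ from $C_c^\infty(\Omega;\CC^2)$. Its spectrum is discrete because $|\mu_j|\to\infty$.

Zero is not an eigenvalue, by the lower bound for $(\mu_1^i)^2$. Hence the estimate of Theorem~\ref{thm:Weyl} passes to the limit for every $\lambda$ outside the spectrum. By right continuity it holds for all $\lambda>0$.
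\end{proof}

\begin{thebibliography}{99}

\bibitem{AQ} H.~Ammari and J.~Qiu. On the Dirac Faber--Krahn conjecture. arXiv:2610.08665.

\bibitem{Ba} C.~B\"ar. Lower eigenvalue estimates for Dirac operators. Math. Ann. 293 (1992), 39--46.

\bibitem{BFSV} R.~D.~Benguria, S.~Fournais, E.~Stockmeyer and H.~Van Den Bosch. Spectral gaps of Dirac operators describing graphene quantum dots. Math. Phys. Anal. Geom. 20 (2017), article 11.

\bibitem{BM} M.~V.~Berry and R.~J.~Mondragon. Neutrino billiards: time-reversal symmetry-breaking without magnetic fields. Proc. R. Soc. London A 412 (1987), 53--74.

\bibitem{Ca} T.~Carleman. Zur Theorie der Minimalfl\"achen. Math. Z. 9 (1921), 154--160.

\bibitem{Cw} M.~Cwikel. Weak type estimates for singular values and the number of bound states of Schr\"odinger operators. Ann. of Math. 106 (1977), 93--100.

\bibitem{Du} J.~Duran. Eigenvalue bounds for quantum dot Dirac operators. arXiv:2605.30228.

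\bibitem{Ga} J.~Garnett. Analytic Capacity and Measure. Lecture Notes in Math. 297, Springer, 1972.

\bibitem{GL} A.~Gorokhovsky and M.~Lesch. On the spectral flow for Dirac operators with local boundary conditions. Int. Math. Res. Not. (2015), 8036--8051.

\bibitem{Iv} N.~V.~Ivanov. The index of self-adjoint Shapiro--Lopatinskii boundary problems of order one. arXiv:2207.09574.

\bibitem{KN} M.~I.~Katsnelson and V.~E.~Nazaikinskii. The Aharonov--Bohm effect for massless Dirac fermions and the spectral flow of Dirac-type operators with classical boundary conditions. Theoret. Math. Phys. 172 (2012), 1263--1277.

\bibitem{Le} D.~R.~Lewis. Finite dimensional subspaces of $L_p$. Studia Math. 63 (1978), 207--212.

\bibitem{LY} P.~Li and S.-T.~Yau. On the Schr\"odinger equation and the eigenvalue problem. Comm. Math. Phys. 88 (1983), 309--318.

\bibitem{Li} E.~H.~Lieb. An $L^p$ bound for the Riesz and Bessel potentials of orthonormal functions. J. Funct. Anal. 51 (1983), 159--165.

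\bibitem{Ma} P.~Martynyuk. Conformally critical metrics and optimal bounds for Dirac eigenvalues on spin surfaces. Preprint.

\bibitem{P0} M.~Prokhorova. The spectral flow for Dirac operators on compact planar domains with local boundary conditions. Comm. Math. Phys. 322 (2013), 385--414.

\bibitem{P1} M.~Prokhorova. Self-adjoint local boundary problems on compact surfaces. I. Spectral flow. arXiv:1703.06105.

\bibitem{P2} M.~Prokhorova. Self-adjoint local boundary problems on compact surfaces. II. Family index. arXiv:1809.04353.

\bibitem{Ra} S.~Raulot. The Hijazi inequality on manifolds with boundary. J. Geom. Phys. 56 (2006), 2189--2202.

\bibitem{Ro} G.~V.~Rozenblum. On the eigenvalues of the first boundary value problem in unbounded domains. Math. USSR Sbornik 18 (1972), 235--248.

\bibitem{Sa} Yu.~Safarov. Fourier Tauberian theorems and applications. J. Funct. Anal. 185 (2001), 111--128.

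\bibitem{Sm} S.~Smirnov. Conformal invariance in random cluster models. I. Holomorphic fermions in the Ising model. Ann. of Math. 172 (2010), 1435--1467.

\bibitem{TW} Q.~Tang and Z.~Wang. Strict Dirichlet P\'olya inequality for simply connected planar domains. arXiv:2610.13139.

\bibitem{To} X.~Tolsa. Painlev\'e's problem and the semiadditivity of analytic capacity. Acta Math. 190 (2003), 105--149.

\end{thebibliography}
\end{document}
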